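\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Orders of degree two reductions of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\"arviniemi showed under GRH that the degree two reductions of a cubic number have almost maximal order for a positive proportion of primes, and conjectured that the proportion is one. We give a shorter proof, which yields the conjectured proportion and applies to algebraic numbers of any degree. Cube roots of rationals, for which the assertion is false, are the only cubic exceptions. The proof is Hooley's argument with the Chebotarev density theorem applied over a suitable base field.
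\end{abstract}

\maketitle

\section{Introduction}

Hooley \cite{hooley} deduced Artin's primitive root conjecture from the generalized Riemann hypothesis (GRH). As Erd\H{o}s and Murty \cite[Theorem 4]{erdos-murty} showed, his method also describes the typical order of an integer $a$ with $|a|>1$: under GRH, the proportion of primes $p$ with $\ord_p(a)\ge (p-1)/h$ approaches one as $h$ grows.

An algebraic number $\alpha$ may reduce to an element of $\F_{p^2}\setminus\F_p$, and one then expects an order comparable to $p^2$. For quadratic $\alpha$ this problem goes back to Roskam \cite{roskamUnit, roskamQuad}. Quadratic numbers of norm one are also treated by Chen \cite{chen}, Kurlberg \cite{kurlberg} and Sanna \cite{sanna}, and Kitaoka \cite{kitaoka} studied related density problems for cubic units.

For cubic $\alpha$, J\"arviniemi \cite[Theorem 3.3]{jarviniemi} obtained an order $\ge (p^2-1)/h$ for a proportion of the relevant primes whose limit, as $h\to\infty$, is at least $1-\log\sqrt6$, and at least $1-\log\sqrt3$ if $\alpha$ has norm $\pm1$. His proof assumes GRH. Besides Hooley's tools it uses known cases of Artin's holomorphy conjecture, the refined Chebotarev theorem of \cite{mms} and the Bombieri--Vinogradov theorem. For higher degrees he obtained results on several numbers at once. Later Kimmel \cite{kimmel} proved a density one theorem for the order modulo $pO_K$, where $K/\Q$ is Galois and the Frobenius class of $p$ becomes central in a suitable quotient. His hypothesis fails for cubic $\alpha$, because the relative norm appearing in it is then rational.

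We give a simpler proof of J\"arviniemi's theorem. It uses none of the three additional tools, loses no density, and works in the same way for every degree of $\alpha$. We do not consider reductions of degree three or more.

Most of the ingredients are borrowed. The division into ranges is Hooley's, and the separate treatment of $p-1$ and $p+1$ is Roskam's. The central set of at most two automorphisms in Lemma \ref{lem:key} is used over $\Q$ by Kurlberg and by Sanna, and Sanna writes down the same polynomial as we do. Hooley's method over number fields is classical \cite{lenstra}, as is the general device of changing the base field in the Chebotarev theorem (see \cite{serre, mms}). What we add is the observation that, over the base field $\Q(\beta+\beta^{-1})$, the argument for quadratic $\beta$ of norm one applies to every algebraic $\beta$.

\section{Notation and conventions}

The letters $p$ and $q$ are reserved for primes, and $\alpha$ and $\beta$ for non-zero algebraic numbers. Conjugates, the degree $\deg(\alpha)$ and the norm $N(\alpha)$ are taken over $\Q$. By GRH we mean the Riemann hypothesis for all Dedekind zeta functions.

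Let $R_p$ be the ring of quotients of algebraic integers by rational integers prime to $p$. A \emph{reduction map} is a ring homomorphism $\varphi\colon R_p\to\overline{\F}_p$. Its kernel singles out a prime above $p$ in each number field. Any fixed non-zero algebraic number is a unit of $R_p$ for all but finitely many $p$, and we ignore the exceptions. As $\varphi$ varies, the \emph{reductions} $\varphi(\alpha)$ run over the roots of the minimal polynomial of $\alpha$ modulo $p$. For $a\in\overline{\F}_p^{\times}$ we write $\deg(a)$ for its degree over $\F_p$ and $\ord_p(a)$ for its multiplicative order.

\section{Results}

We begin with the general statement.

\begin{theorem}[The case $\deg(\varphi(\alpha))=2$]
\label{thm:main}
Assume GRH. Suppose that for every conjugate $\alpha'\ne\alpha$ of $\alpha$, neither $\alpha\alpha'$ nor $\alpha'/\alpha$ is a root of unity. Consider the primes $p$ at which some degree two reduction of $\alpha$ satisfies
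$$\ord_p(\varphi(\alpha))<(p^2-1)/h.$$
The upper density of these primes tends to $0$ as $h\to\infty$.
\end{theorem}

In degree three this gives a complete answer.

\begin{theorem}[The case $\deg(\alpha)=3$]
\label{thm:cubic}
Assume GRH. Let $\deg(\alpha)=3$, and suppose that the set $S$ of primes at which $\alpha$ has a degree two reduction is infinite. Write $d(h)$ for the lower density, relative to $S$, of the $p\in S$ at which all such reductions have order at least $(p^2-1)/h$. If $\alpha^3\notin\Q$, and in particular if $|N(\alpha)|=1$, then
$$\lim_{h\to\infty}d(h)=1.$$
If $\alpha^3\in\Q$, then $d(h)=0$ for every $h$.
\end{theorem}

Thus both constants in \cite[Theorem 3.3]{jarviniemi} may be replaced by $1$, as conjectured there. The condition $\alpha^3\notin\Q$ is absent from that statement, but the example $\alpha=\sqrt[3]{2}$ shows that it has to be included.

The hypothesis of Theorem \ref{thm:main} holds whenever the conjugates of $\alpha$ are multiplicatively independent. Hence the higher rank results \cite[Theorems 3.4 and 3.5]{jarviniemi} follow as well, and a single number suffices in both. We also recover \cite[Theorems 3.1 and 3.2]{jarviniemi}.

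\begin{corollary}[The cases $\deg(\varphi(\alpha))=1$ and $\deg(\alpha)=2$]
\label{cor:low}
Assume GRH. Let $\alpha$, $k$ and $f$ be as in one of the following cases.
\begin{itemize}
\item[(a)] $\alpha$ is not a root of unity, $k=1$ and $f(p)=p-1$.
\item[(b)] $\alpha$ is quadratic with conjugate $\alpha'$, the ratio $\alpha'/\alpha$ is not a root of unity, and $k=2$. Here $f(p)=2(p+1)$ if $|N(\alpha)|=1$, and $f(p)=p^2-1$ otherwise.
\end{itemize}
Then the primes at which all degree $k$ reductions of $\alpha$ have order at least $f(p)/h$ have a density, and this density tends to $1$ as $h\to\infty$.
\end{corollary}

\section{Overview of the method}

Hooley's method requires a bound for the number of $p\le x$ at which a given prime $q$ divides the index of the reduction, and this bound must be summable over $q$ nearly up to $\sqrt x$. For a set $C$ of admissible Frobenius elements, the Chebotarev theorem has an error of about $|C|\sqrt x\log x$. We therefore want $|C|$ to be bounded. In \cite[Section 7]{jarviniemi} the base field is $\Q$, so one adjoins $q$th roots of all three conjugates of $\alpha$, and $|C|$ can be of size $q^2$. This only reaches $q\approx x^{1/6}$, and the additional tools serve to control part of the resulting loss.

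We use only the two conjugates that reduce to $a=\varphi(\alpha)$ and $a^p$. Let $\beta$ be their product or their quotient. Then $b=\varphi(\beta)$ satisfies $b^p=b^{\pm1}$, so that $b+b^{-1}\in\F_p$. Thus $p$ is the norm of a prime of $F=\Q(\beta+\beta^{-1})$, and we may count primes of $F$ instead. Over $F$, the $q$th roots of $\beta$ alone generate a Galois extension, and $|C|\le2$. In the cubic case $F$ lies in the field generated by the third conjugate, and the prime of norm $p$ comes from the linear factor of the minimal polynomial modulo $p$.

\section{Preliminaries}

Let $K/F$ be a Galois extension of number fields, let $d_K$ be the absolute value of the discriminant of $K$, and let $C\subset\Gal(K/F)$ be stable under conjugation. Under GRH, the number of primes of $F$ of norm at most $x$ that are unramified in $K$ and have Frobenius class in $C$ equals
\begin{equation}
\label{eq:cheb}
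\frac{|C|}{[K:F]}\Big(\Li(x)+O\big(\sqrt x\,(\log d_K+[K:\Q]\log x)\big)\Big)
\end{equation}
for $x\ge2$, with an absolute implied constant \cite[Th\'eor\`eme 4]{serre}.

We also use the Brun--Titchmarsh inequality \cite[Theorem 2]{mv}: for $q<x$, a non-zero residue class modulo $q$ contains at most $2x/((q-1)\log(x/q))$ primes up to $x$.

Finally, let $\beta$ not be a root of unity, and put $K_q=\Q(\zeta_q,\beta^{1/q})$ and $n_q=[K_q:\Q]$. The field $K_q$ is unramified outside $q$ and a finite set of primes depending only on $\beta$. For large $q$ we have the standard estimates
\begin{equation}
\label{eq:kummer}
n_q\asymp q^2,\qquad \log d_{K_q}\ll n_q\log q,
\end{equation}
where, as everywhere below, implied constants may depend on $\beta$.

To see this, note that the elements of $\Q(\beta)^\times$ that are units wherever $\beta$ is form a finitely generated group, in which $\beta$ has infinite order. So for large $q$ the number $\beta$ is not a $q$th power in $\Q(\beta)$, and $X^q-\beta$ is irreducible over that field. Thus both $q$ and $q-1$ divide $n_q$, while $n_q\le q(q-1)\deg(\beta)$. By Hensel's bound \cite[Section 1]{serre}, a prime of $K_q$ with ramification index $e$ over the rational prime $\ell$ has exponent at most $e-1+e\,v_\ell(e)$ in the different. Hence each ramified $\ell$ contributes at most $n_q\log(\ell n_q)$ to $\log d_{K_q}$, which gives the second estimate.

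\section{Reductions of order dividing $p-1$ or $p+1$}

Throughout this section we assume GRH and fix $\beta$, not a root of unity. For a positive integer $m$, we say that $p$ satisfies $C_m(\beta)$ if there are a reduction map $\varphi$ and a sign $s\in\{1,-1\}$ such that
$$m\mid p-s\qquad\text{and}\qquad\varphi(\beta)^{(p-s)/m}=1.$$
Clearly $C_m(\beta)$ implies $C_{m'}(\beta)$ for every $m'\mid m$.

\begin{lemma}
\label{lem:key}
Let $q\le x$ be a prime which is large in terms of $\beta$. The number of $p\le x$ satisfying $C_q(\beta)$ is $O(\pi(x)/q^2+\sqrt x\log x)$.
\end{lemma}

\begin{proof}
Put $t=\beta+\beta^{-1}$ and $F=\Q(t)$. Then $K_q$ is the splitting field over $F$ of
$$P_q(X)=X^{2q}-tX^q+1=(X^q-\beta)(X^q-\beta^{-1}).$$
Let $C$ consist of the elements of $\Gal(K_q/F)$ that either fix every root of $P_q$ or invert every root of $P_q$. Then $|C|\le2$. Moreover $C$ is central, because automorphisms commute with inversion.

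Let $p$ satisfy $C_q(\beta)$ with the map $\varphi$ and the sign $s$, and write $b=\varphi(\beta)$. Note that $p\ne q$. After discarding finitely many $p$, depending only on $\beta$, we may assume that $p$ is unramified in $K_q$, that $b^2\ne1$, and that $O_F\subset\mathbb{Z}_{(p)}[t]$. Since $b^p=b^s$, we have $\varphi(t)=b+b^{-1}\in\F_p$. Hence the prime $\mathfrak p$ of $F$ determined by $\varphi$ has norm $p$.

Let $\sigma\in\Gal(K_q/F)$ be the Frobenius element of the prime of $K_q$ determined by $\varphi$. Every root $y$ of $P_q$ satisfies $\varphi(y)^{p-s}=b^{\pm(p-s)/q}=1$, and so
$$\varphi(\sigma(y))=\varphi(y)^p=\varphi(y^s).$$
The polynomial $(X^q-b)(X^q-b^{-1})$ has distinct roots, so $\varphi$ is injective on the roots of $P_q$. Therefore $\sigma(y)=y^s$ for all roots $y$, that is, $\sigma\in C$.

Thus each remaining $p$ is the norm of a prime $\mathfrak p$ counted by \eqref{eq:cheb}, and the bound follows from \eqref{eq:kummer}.
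\end{proof}

\begin{proposition}
\label{prop:index}
The upper density of the primes satisfying $C_m(\beta)$ for some $m>h$ tends to $0$ as $h\to\infty$.
\end{proposition}

\begin{proof}
Fix a large integer $H$ and let $h\ge(H!)^H$. Any $m>h$ is divisible either by $q^H$ for some $q\le H$, or by some $q>H$. We count the corresponding primes $p\le x$ in Hooley's four steps, with $x\to\infty$.

Step (i): $q\le H$. Here $p\equiv\pm1\pmod{q^H}$. By the prime number theorem in arithmetic progressions, these primes have density at most $4H/2^H\ll1/H$ in total.

In the other steps $p$ satisfies $C_q(\beta)$.

Step (ii): $H<q\le\sqrt x/(\log x)^3$. Summing the bound of Lemma \ref{lem:key} gives $O(\pi(x)/H+x/(\log x)^2)$ primes.

Step (iii): $\sqrt x/(\log x)^3<q\le\sqrt x\log x$. We have $p\equiv\pm1\pmod q$, so by Brun--Titchmarsh each $q$ accounts for $O(\pi(x)/q)$ primes. By Mertens' theorem the sum of $1/q$ over this range is $o(1)$.

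Step (iv): $q>\sqrt x\log x$. Now $\varphi(\beta)^n=1$ for some $1\le n\le2\sqrt x/\log x$. Fix a positive integer $c$ such that $c\beta$ is an algebraic integer. Then $p$ divides
$$N_{\Q(\beta)/\Q}\big((c\beta)^n-c^n\big).$$
This is a non-zero integer of size $e^{O(n)}$, so it has $O(n)$ prime factors. Summing over $n$ gives $O(x/(\log x)^2)$ primes.

Altogether the upper density is $O(1/H)$, and $H$ may be taken arbitrarily large.
\end{proof}

\section{The case $\deg(\varphi(\alpha))=2$ -- Proof of Theorems \ref{thm:main} and \ref{thm:cubic}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a=\varphi(\alpha)$ have degree two and order less than $(p^2-1)/h$. The element $a^p\neq a$ is another root of the minimal polynomial of $\alpha$ modulo $p$, so $a^p=\varphi(\alpha')$ for some conjugate $\alpha'\ne\alpha$. The index of $a$ divides $(p-1)(p+1)$, so we may write
$$\frac{p^2-1}{\ord_p(a)}=uv,\qquad u\mid p-1,\quad v\mid p+1.$$
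Since $\varphi(\alpha\alpha')=a^{p+1}$ and $\varphi(\alpha'/\alpha)=a^{p-1}$, we get
$$\varphi(\alpha\alpha')^{(p-1)/u}=a^{(p^2-1)/u}=1,\qquad \varphi(\alpha'/\alpha)^{(p+1)/v}=a^{(p^2-1)/v}=1.$$
Thus $p$ satisfies both $C_u(\alpha\alpha')$ and $C_v(\alpha'/\alpha)$, and one of $u$ and $v$ exceeds $\sqrt h$. The theorem follows by applying Proposition \ref{prop:index} to the finitely many numbers $\alpha\alpha'$ and $\alpha'/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
If $\alpha^3\in\Q$, then $\varphi(\alpha)^{3(p-1)}=1$, and so $d(h)=0$. This case cannot occur when $|N(\alpha)|=1$, since it would give $\alpha^3=N(\alpha)=\pm1$ and hence $\deg(\alpha)\le 2$.

Let $\alpha^3\notin\Q$. Up to finitely many primes, $S$ consists of those whose Frobenius elements act as transpositions on the conjugates $\alpha,\alpha',\alpha''$. As $S$ is infinite, it has density $1/2$. It is therefore enough to check the hypothesis of Theorem \ref{thm:main}. We use the fact that the only roots of unity in a cubic field are $\pm1$.

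The number $\alpha\alpha'=N(\alpha)/\alpha''$ has degree three, so it is not a root of unity. Suppose that $\alpha^n=(\alpha')^n$ for some $n\ge1$. Then $\alpha^n$ has degree less than three and lies in a cubic field, so it is rational. Consequently $N(\alpha)^n=\alpha^{3n}$. Hence $\alpha^3/N(\alpha)$ is a root of unity in $\Q(\alpha)$, which contradicts $\alpha^3\notin\Q$.
\end{proof}

\begin{remark}
For large $p$, the conjugate $\alpha'$ in the proof of Theorem \ref{thm:main} is interchanged with $\alpha$ by a Frobenius element. So the hypothesis is needed only for those $\alpha'$ that some automorphism interchanges with $\alpha$. In this form it is also necessary. Indeed, such an automorphism is a Frobenius element for a positive density of primes, and if $\alpha\alpha'$ or $\alpha'/\alpha$ is a root of unity, the corresponding degree two reductions have order $O(p)$.
\end{remark}

\section{The remaining cases -- Proof of Corollary \ref{cor:low}}

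For a degree $k$ reduction $a$ of $\alpha$, put $I(a)=f(p)/\ord_p(a)$. We first check that $I(a)$ is an integer, and that the upper density $\delta(h)$ of the primes with some $I(a)>h$ tends to $0$. In case (a) this is Proposition \ref{prop:index} with $\beta=\alpha$. In case (b) with $|N(\alpha)|\ne1$ it is Theorem \ref{thm:main}. In case (b) with $|N(\alpha)|=1$ we have $a^{p+1}=\pm1$, so $p$ satisfies $C_m(\alpha^2)$ with $m=(p+1)/\ord_p(a^2)\ge I(a)/2$. Since $\alpha'/\alpha$ is not a root of unity, neither is $\alpha^2$, and Proposition \ref{prop:index} applies again.

It remains to show that the set $A$ of primes with all $I(a)\le h$ has a density. Fix $m$, let $P$ be the minimal polynomial of $\alpha$, and let $L$ be the splitting field of $P(X^m)$ over $\Q$. Let $p$ be large, let $a=\varphi(\alpha)$, and let $\sigma\in\Gal(L/\Q)$ be the Frobenius element determined by $\varphi$. Then $\deg(a)$ is the length of the $\sigma$-orbit of $\alpha$.

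If this length is $k$, then $m\mid I(a)$ exactly when $\varphi(y)^{f(p)}=1$ for all $y$ with $y^m=\alpha$. (Taking ratios of such $y$ shows that the latter condition forces $m\mid f(p)$.) Depending on $f$, the element $\varphi(y)^{f(p)}$ is the reduction of
$$\sigma(y)/y,\qquad (y\sigma(y))^2\qquad\text{or}\qquad\sigma^2(y)/y.$$
There are finitely many such numbers, so for large $p$ they reduce to $1$ only if they equal $1$. The same holds for each divisor of $m$, and hence $\sigma$ determines $\gcd(I(a),m)$.

As $\varphi$ varies, $\sigma$ runs over the Frobenius class of $p$. By the Chebotarev theorem, the set $A_m$ of primes with $\gcd(I(a),m)\le h$ for all degree $k$ reductions $a$ therefore has a density. Now $A\subset A_{M!}$, and every prime in $A_{M!}\setminus A$ has some $I(a)>M$. So the upper and lower densities of $A$ differ by at most $\delta(M)$, and letting $M\to\infty$ completes the proof. \qed

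\end{document}
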